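\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=.8in]{geometry}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\R{\mathbb{R}}
\def\nab{\nabla}
\def\nb{\nabla^\bot}
\def\dt{\partial_t}
\def\hal{\frac{1}{2}}
\def\ep{\varepsilon}
\def\ale{\abs{\log \ep}}
\def\bo{\partial\Omega}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\CC{\mathcal{C}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\Q{\mathcal{Q}}
\def\TT{\mathbb{T}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{thmintro}{Theorem}

\title{Ginzburg-Landau vortex dynamics for applied currents\\ up to the depairing scale}
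\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the vortex motion law for the time-dependent Ginzburg-Landau equations on a bounded planar domain, with an applied boundary current and magnetic field of any strength $1\ll k\ll 1/\ep$. Earlier derivations require $k=O(\ale)$. The vortices follow the Lorentz force on the time scale $k^{-1}\log(1/(\ep k))$, so their mobility depends on the strength of the current. No new vortex nucleates, and a vortex that reaches the boundary transversally is absorbed. For almost every initial configuration the law therefore holds for all time. The proof replaces estimates of the total energy by local ones, which rest on a weighted inequality for the wake of a moving vortex.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

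\subsection{Formulation of the equations and boundary conditions}

Let $\Omega\subset\R^2$ be a smooth bounded domain with outward normal $\nu$. We consider the Gor'kov-Eliashberg system with the boundary conditions introduced by Tice \cite{tice}:
\begin{equation}\label{tdgl}
\begin{cases}
\dt u+i\Phi u=\Delta_Au+\ep^{-2}u(1-\abs{u}^2)&\text{in }\Omega\times\R^+\\
\dt A+\nab\Phi=\nb\curl A+(iu,\nab_Au)&\text{in }\Omega\times\R^+\\
\nab_Au\cdot\nu=iu\,j_{ex}J\cdot\nu,\quad \curl A=h_{ex}H&\text{on }\bo\times\R^+.
\end{cases}
\end{equation}
Here $\nab_A=\nab-iA$, $X^\bot=(-X_2,X_1)$, and $(\cdot,\cdot)$ is the real inner product on $\mathbb{C}$. The data $J$ and $H$ are smooth and fixed. The normal current through the boundary is $h_{ex}I\cdot\nu$, where $I\cdot\nu=-\nb H\cdot\nu$. The strengths $j_{ex},h_{ex}\ge0$ depend on $\ep$. We put $k=\max\{j_{ex},h_{ex}\}$ and assume throughout that
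\begin{equation}\label{range}
k\to\infty,\qquad \ep k\to0,\qquad j_{ex}/k\to\alpha_0,\qquad h_{ex}/k\to\beta_0\qquad\text{as }\ep\to0.
\end{equation}

We use the change of unknowns of \cite{tice}. Let $h_0,f_0,f_1$ solve $-\Delta g+g=0$ in $\Omega$, with $h_0=H$, $\partial_\nu f_0=I\cdot\nu$ and $\partial_\nu f_1=J\cdot\nu$ on $\bo$. Set
\begin{equation}
f=j_{ex}f_1-h_{ex}f_0,\qquad Z_\ep=\nab f-h_{ex}\nb h_0,\qquad Z_*=\lim_{\ep\to0}Z_\ep/k,\qquad b=1-\ep^2\abs{Z_\ep}^2,
\end{equation}
and extend $h_0,f_0,f_1$ to smooth compactly supported functions on $\R^2$. In the gauge $\Phi=f$, the functions $v=ue^{-if}$, $B=A-h_{ex}\nb h_0$ and $h=\curl B$ satisfy
\begin{equation}\label{eq}
\begin{cases}
\dt v=\Delta_Bv+2iZ_\ep\cdot\nab_Bv+\ep^{-2}(b-\abs{v}^2)v&\text{in }\Omega\\
\dt B=\nb h+(iv,\nab_Bv)+(\abs{v}^2-1)Z_\ep&\text{in }\Omega\\
\nab_Bv\cdot\nu=0,\quad h=0&\text{on }\bo.
\end{cases}
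\end{equation}
For smooth data the solution is global and smooth for $t>0$ (see \cite[Appendix A]{tice}). We assume $\abs{v}\le1$ initially, and the maximum principle preserves this bound.

\subsection{Definitions and terminology}

The basic parameters are
\begin{equation}
\delta=\ep k,\qquad L=\log\frac1{\ep k},\qquad \lambda=\frac Lk.
\end{equation}
We write $\rho=\abs{v}$, $j=(iv,\nab_Bv)$ for the current, and $\mu=\curl(j+B)$ for the vorticity. Balls are denoted $U(x,r)=\{y\in\bar\Omega:\abs{y-x}<r\}$. The energy density and the energy in a set $O$ are
\begin{equation}
e=\hal\abs{\nab_Bv}^2+W+\hal h^2,\qquad W=\frac{(b-\rho^2)^2}{4\ep^2},\qquad \E(O,t)=\int_Oe(x,t)\,dx.
\end{equation}
Up to an additive constant, $\E(\Omega,t)$ is the modified energy of \cite{tice}.

Fix distinct points $a_1^0,\dots,a_n^0\in\Omega$ and degrees $d_i=\pm1$; we allow $n=0$. Fix also a smooth function $\chi_0$ that equals $1$ on $\{\abs{x}\le3\}$ and is supported in $\{\abs{x}<4\}$. We call the initial data \emph{prepared} if there are constants $M<\infty$, $\theta<\pi$ and points $x_i^\ep\to a_i^0$ with the following properties.
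\begin{enumerate}
\item[(P1)] $\E(U(x,r),0)\le M\log(r/\ep)$ for all $x$ and all $r\ge1/k$.
\item[(P2)] $\E(U(x_i^\ep,4/k),0)\le(\pi+\theta)L$, and $\E(U(x,1/k),0)\le\theta L$ whenever $\min_i\abs{x-x_i^\ep}\ge2/k$.
\item[(P3)] $\int\chi_0(k(x-x_i^\ep))\,\mu(x,0)\,dx\to2\pi d_i$.
\end{enumerate}
Such data exist in the whole range \eqref{range}: take $B=0$, and let $v$ be $\sqrt b$ times a product of standard vortex profiles. When $k=O(\ale)$, the usual hypotheses
\[
\mu(0)\to2\pi\sum_id_i\delta_{a_i^0},\qquad \E(\Omega,0)\le\pi n\ale+o(\ale)
\]
imply (P1)--(P3). Indeed, the vortex ball construction and the Jacobian estimate \cite[Theorems 4.1 and 6.1]{ss_book}, with total radius $\ale^{-4}$, place the vorticity and all but $o(\ale)$ of the energy in $n$ balls.

The limiting trajectories are the solutions of
\begin{equation}\label{law}
\dot a_i=-2d_iZ_*^\bot(a_i)=-2d_i\left(\alpha_0\nb f_1+\beta_0(\nab h_0-\nb f_0)\right)(a_i),\qquad a_i(0)=a_i^0.
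\end{equation}
Let $T_i\in(0,\infty]$ be the first time at which $a_i$ lies on $\bo$. A \emph{collision} is a time $t\le\min\{T_i,T_m\}$ with $a_i(t)=a_m(t)$ and $i\ne m$. A \emph{tangency} is a time $T_i<\infty$ with $\dot a_i(T_i)\cdot\nu=0$. We let $T_*\in(0,\infty]$ be the first collision or tangency.

\subsection{Known results and expectations}

Without applied current, the motion law for \eqref{tdgl} was derived by Spirn \cite{spirn} for bounded fields, and by Sandier and Serfaty \cite{ss_gamma} for fields of order $\ale$. Tice \cite{tice} introduced the current. He treated bounded $k$, and he proved \eqref{law} for $1\ll k\ll\ale^{1/9}$, on the time scale $\ale/k$. Serfaty and Tice \cite{st} reached $k\asymp\ale$, in a model that also includes pinning and a Schr\"odinger term. Their theorem allows an energy excess $o(\ale)$ and holds until the first collision or exit. It is the strongest result for \eqref{tdgl} that we know of. The mean-field theory of Duerinckx and Serfaty \cite{ds} is set in the whole plane, in order to avoid the entrance and exit of vortices. For the unforced equation without gauge field, the dynamics were continued through collisions by Bethuel, Orlandi and Smets \cite{bos_col,bos} and by Serfaty \cite{serf}.

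The arguments of \cite{tice,st} exclude new vortices by showing that the total energy cannot pay for one. This is impossible when $k\gg\ale$, since the current does work of order $k$ on a vortex that crosses the sample. On the other hand, the equilibrium density $b$ stays close to $1$ until $k$ is of order $1/\ep$, the scale of the depairing current and of the superheating field. One therefore expects a motion law for all $k\ll1/\ep$.

Formal asymptotics also predict a different time scale. The phase adjusts to a moving vortex only within a distance inversely proportional to its speed, and the logarithm in the friction is cut off there \cite{bpk,pr}; see also the review \cite{ak}. This suggests replacing $\ale$ by $L$.

\subsection{Summary of main results}

Both expectations are correct. Our first result is a local energy bound.

\begin{thmintro}[proved in Section \ref{sec_close}]\label{thm_energy}
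Assume \eqref{range}, let the initial data be prepared, and let $T<T_*$. There is a constant $C$ such that, for small $\ep$,
\[
\E(U(x,r),t)\le C\log(r/\ep)\qquad\text{for }x\in\bar\Omega,\quad 1/k\le r\le\min\{1,\lambda\},\quad0\le t\le T\lambda.
\]
\end{thmintro}

The main result is the dynamical law.

\begin{thmintro}[proved in Section \ref{sec_close}]\label{thm_main}
Assume \eqref{range} and let the initial data be prepared. On the time scale $\lambda=k^{-1}\log(1/(\ep k))$, the vortices follow \eqref{law} until they leave $\Omega$, and no others appear. More precisely:
\begin{enumerate}
\item $\abs{u_\ep(x,\lambda t)}\to1$ uniformly on compact subsets of
\[
\left(\bar\Omega\times(0,T_*)\right)\setminus\bigcup_{i=1}^n\{(a_i(t),t):t\le T_i\}.
\]
\item If $0<t<\min\{T_i,T_*\}$, then on each sufficiently small fixed circle about $a_i(t)$ the degree of $u_\ep(\cdot,\lambda t)$ is $d_i$ for small $\ep$.
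\item If $k\le\ep^{-1/2}$, then also $\mu(\lambda t)\to2\pi\sum_{i:\,T_i>t}d_i\delta_{a_i(t)}$ as distributions on $\Omega$, for $0<t<T_*$.
\item $T_*=\infty$ for almost every $(a_1^0,\dots,a_n^0)\in\Omega^n$.
\end{enumerate}
\end{thmintro}

\begin{remark}\rm
\begin{enumerate}
\item If $\log k\ll\ale$, then $\lambda\sim\ale/k$, as in \cite{tice,st}. If $k=\ep^{-\alpha}$ with $0<\alpha<1$, the vortices are faster than that scaling predicts, by the factor $1/(1-\alpha)$. The product $\ep k$ may tend to zero arbitrarily slowly.
\item The choice $j_{ex}=0$, $H=1$ gives the motion law for the gradient flow in a uniform applied field $1\ll h_{ex}\ll1/\ep$.
\item One cannot allow $\theta>\pi$, since (P2) would then admit a vortex that is not on the list.
\item The initial positions do not in general determine the motion after a tangency. If a trajectory touches $\bo$ quadratically and turns back, then some nearby trajectories exit transversally and others miss the boundary. By Theorem \ref{thm_main} and a diagonal argument, both behaviors occur for prepared data with the same $a_i^0$.
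\item We do not continue the dynamics through collisions. We also do not treat the case $\ep k\to\delta_0>0$, or the pinning and Schr\"odinger terms of \cite{st}.
\end{enumerate}
\end{remark}

The proof is a continuity argument for the bound in Theorem \ref{thm_energy}. While this bound holds, the forcing is negligible at lengths below $1/k$. At those lengths the energy is quantized and cannot increase, which rules out nucleation. We then obtain the law by following each vortex over many short distances. To recover the energy bound we must control the phase that the vortices leave behind. For this we integrate the energy against the power $3/4$ of the backward heat kernel. The law shows that a fast vortex spends little time in any given ball, and this makes the resulting errors summable over all scales.

Several ingredients are borrowed. The energy identity, with its Jacobian interaction term, is due to Tice \cite{tice}. Our bound for that term is a form of the product estimate of Sandier and Serfaty \cite{ss_prod}, which we deduce from the Jacobian estimate of Jerrard and Soner \cite{js}. Clearing-out, and the splitting of the energy into atoms and a caloric phase, follow ideas of \cite{bos_col,bos}. The use of Pohozaev identities on time slices, and of dissipation to detect the loss of a vortex, follows \cite{serf}. Backward heat kernels were used as energy weights by Struwe \cite{struwe}. We prove the forced, gauged versions that we need.

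\subsection{Plan of the paper}

Section \ref{sec_energy} contains the energy inequalities. In Section \ref{sec_short} we study short time scales and prove that vortices are never created and are absorbed at the boundary. In Section \ref{sec_long} we derive the law, estimate the wake, and prove the two theorems. Appendix \ref{app_reg} concerns regularity at the scale $\ep$, and Appendix \ref{app_static} collects estimates at a fixed time. The appendices depend only on Section \ref{sec_frames}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy evolution}\label{sec_energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Rescaling and evolution identities}\label{sec_frames}

Fix $T<T_*$ different from all the $T_i$. We argue along a sequence $\ep\to0$ and extract subsequences freely. An assertion proved along every sequence of points and times holds uniformly, and we use this without comment.

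We may assume that one of two cases holds. In \emph{Case I}, $\lambda$ is bounded below. Then $k\le CL$ and $L\sim\ale$, and we set $R(x)\equiv1$. In \emph{Case II}, $\lambda\to0$. Then we let $F(\kappa)=\kappa^{-1}\log(1/(\ep\kappa))$, define $\kappa_0$ by $F(\kappa_0)=\sqrt\lambda$, and set
\[
\kappa(x)=\max\{\abs{Z_\ep(x)},\kappa_0\},\qquad R(x)=F(\kappa(x)).
\]
Where $\kappa>\kappa_0$, a vortex should travel a distance comparable to $R$ in time $R^2$. Since $k\sqrt\lambda\le\kappa_0\le k$ and $\abs{\nab Z_\ep}\le Ck$, in Case II we have
\begin{equation}\label{Rprop}
c\lambda\le R(x)\le\sqrt\lambda,\qquad \frac{R(y)}{R(x)}\le\left(1+\frac{C\abs{x-y}}{\sqrt\lambda}\right)^2.
\end{equation}

Let $A_0$ be a large constant, to be chosen in Section \ref{sec_close}. Let $t^*$ be the largest time in $[0,T\lambda]$ such that
\begin{equation}\label{boot}
\E(U(x,r),t)\le A_0\log(r/\ep)\qquad\text{for }x\in\bar\Omega,\quad1/k\le r\le R(x),\quad0\le t\le t^*.
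\end{equation}
We only consider times up to $t^*$, and constants may depend on $A_0$ unless we say otherwise. We also fix the length and time
\[
s=L^{-4}k^{-1},\qquad t_1=L^{-4}k^{-2}.
\]

A \emph{frame} is a sequence $(x_\ep,t_\ep,r)$ with $x_\ep\in\bar\Omega$, $t_\ep\le t^*$ and $s\le r\le R(x_\ep)$. In a frame we take $(x_\ep,t_\ep)$ as the origin, and $r$ and $r^2$ as the units of length and time. We replace $B,h,Z_\ep,e$ by $rB,rh,rZ_\ep,r^2e$. We keep all the names, except that the rescaled field is called $Z$. We write
\[
\eta=\ep/r,\qquad \ell=\abs{\log\eta},\qquad U_\Lambda=U(0,\Lambda).
\]
A quantity is \emph{negligible} if it is $O(\eta^c)$ for some $c>0$. In Case II we have $R\kappa\le\log(R/\ep)$ and $R^2k\le L$. With \eqref{Rprop} and \eqref{boot}, this gives in both cases, for each $\Lambda\ge1$ and small $\ep$,
\begin{equation}\label{frame}
\abs{Z}+\abs{\nab Z}\le C_1\Lambda\ell\ \text{ on }U_\Lambda,\qquad \E(U_\Lambda,t)\le C\Lambda^C\ell,
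\end{equation}
where $C_1$ does not depend on $A_0$. In particular $\norm{1-\rho^2}_{L^2(U_\Lambda)}\le\eta\ell^C$. If $r\ll R(x_\ep)$, then
\begin{equation}\label{smallframe}
\abs{Z}=o(\ell)\ \text{ on }U_\Lambda,\qquad \E(U_\Lambda,t)\le2A_0\ell.
\end{equation}

The formulas that follow hold for any unit of length $r\le1$. The first equation of \eqref{eq} keeps its form, with $\eta$ and $Z$ in place of $\ep$ and $Z_\ep$. The magnetic equations become
\begin{equation}\label{mag}
\curl B=rh,\qquad\dt B=rG,\qquad G=\nb h+r\left(j+(\rho^2-1)Z\right).
\end{equation}
Put $q=(iv,\dt v)$. The dissipation density, the energy flux and the stress-energy tensor are
\begin{gather*}
\D=\abs{\dt v}^2+\abs{G}^2,\qquad p=(\dt v,\nab_Bv)-hG^\bot,\\
\TT_{lm}=(\partial^B_lv,\partial^B_mv)-\delta_{lm}\left(\tfrac12\abs{\nab_Bv}^2+W-\tfrac12h^2\right).
\end{gather*}
The components of the space-time Jacobian are
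\begin{equation}\label{jac}
\begin{split}
\mu&=\curl(j+B)=2(i\partial_1^Bv,\partial_2^Bv)+r(1-\rho^2)h,\\
V&=\nab q-\dt(j+B)=2(\dt v,i\nab_Bv)+r(\rho^2-1)G.
\end{split}
\end{equation}
Direct computation, as in \cite{tice}, gives $\dt\mu+\curl V=0$ and
\begin{gather}
q=\diverge j+Z\cdot\nab\rho^2,\label{charge}\\
\dt e=\diverge p-\D+V\cdot Z,\label{energy}\\
\diverge\TT=p-\mu Z^\bot+\tfrac12(b-\rho^2)\nab\abs{Z}^2.\label{stress}
\end{gather}
On the boundary, $j\cdot\nu=p\cdot\nu=0$ and $\TT\nu=-e\nu$. Moreover $\abs{p}^2\le2e\D$, $\abs{V}^2\le C\D(e+r^2)$ and $\abs{\mu}\le C(e+r^2)$. Hence, for Lipschitz $\phi=\phi(x)$,
\begin{equation}\label{crude}
\frac d{dt}\int\phi^2e+\hal\int\phi^2\D\le C\int\abs{\nab\phi}^2e+C\int\phi^2\abs{Z}^2(e+r^2).
\end{equation}
In a frame this gives $\iint\D\le C\ell^3$ on bounded cylinders. In the original units, (P1) and \eqref{crude} with $\phi(y)=\exp(-\abs{y-x}/\sigma)$ give
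\begin{equation}\label{early}
\E(U(x,\sigma),t)\le C\log(\sigma/\ep)\qquad\text{for }\sigma\ge1/k,\quad t\le k^{-2},
\end{equation}
with $C$ independent of $A_0$. Thus $t^*\ge k^{-2}$ if $A_0$ is large.

Fix a small constant $c_0>0$. Everything below remains true if $c_0$ is decreased. A \emph{core} at time $t$ is a point of
\[
\CC(t)=\{x\in\bar\Omega:\eta\abs{\nab_Bv}+1-\rho^2\ge c_0\}.
\]
This notion does not depend on the units. Away from the cores we put $P=j/\rho^2$ and $Q=P+Z$. Then $\eta\abs{Q}\le3c_0$, and the first equation of \eqref{eq} reads
\begin{equation}\label{polar}
\dt\rho=\Delta\rho+N,\qquad \frac q{\rho^2}=\diverge P+g,\qquad\curl P=-rh,
\end{equation}
where $N=\rho(\eta^{-2}(1-\rho^2)-\abs{Q}^2)$ and $g=2Q\cdot\nab\rho/\rho$. On the boundary $\partial_\nu\rho=P\cdot\nu=0$. Since $1-3\rho^2\le-3/2$, we have
\begin{equation}\label{coercive}
\abs{g}\le Cc_0\frac{\abs{\nab\rho}}\eta,\qquad
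\nab N\cdot\nab\rho\le-\frac{\abs{\nab\rho}^2}{\eta^2}+Cc_0^2\abs{\nab P}^2+C\eta^2\abs{Q}^2\abs{\nab Z}^2.
\end{equation}

Finally, let $\hat v=\vartheta(\rho)v$, where $\vartheta$ is smooth and positive, $\vartheta=1$ near $0$, and $\vartheta(\rho)=1/\rho$ for $\rho\ge1/2$. Let $\hat\mu$ and $\hat V$ be the Jacobians \eqref{jac} of $(\hat v,B)$. They satisfy the same pointwise bounds and the same continuity equation as $\mu$ and $V$, and they are supported in the cores.

\subsection{Control of the interaction term}

We use the Jacobian estimate \cite[Theorem 2.1]{js} in the following form. Let $O\subset\R^2$ be bounded and open, $w\in H^1(O;\mathbb{C})$, $\eta<1/2$, and $E=\int_O\abs{\nab w}^2+\eta^{-2}(1-\abs{w}^2)^2$. There are absolute constants $C,c>0$ such that, for Lipschitz $\phi$ with compact support in $O$,
\begin{equation}\label{JS}
\abs{\int\phi\,(i\partial_1w,\partial_2w)}\le\frac{C\norm{\phi}_\infty E}{\abs{\log\eta}}+C\eta^c\norm{\phi}_{C^{0,1}}(1+E)(1+\abs{O})^2.
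\end{equation}
Our test fields do not vanish on $\bo$, so we also need the equation.

\begin{lem}\label{work}
In any frame, let $\I$ be a time interval with $\abs{\I}\le C\ell$, and let $\ell^{-1}\le\beta\le C$. Let $\xi$ be a Lipschitz vector field on $\bar\Omega\times\I$ that vanishes outside $U_\Lambda\times\I$, with $\abs{\xi}\le1$. Then for small $\ep$
\[
\abs{\iint V\cdot\xi}\le\frac{C_*}\ell\iint_{U_\Lambda\times\I}\left(\beta e+\frac\D\beta\right)+\ell^{-4}(1+\Lip\xi),
\]
where $C_*$ is an absolute constant. The same holds for $\hat V$.
\end{lem}

\begin{proof}
By subdividing, it suffices to treat $\abs{\I}\le\min\{1,1/\beta\}$ and to obtain $\ell^{-6}$ in place of $\ell^{-4}$. Let $D(t)=\int_{U_{\Lambda+1}}\D$, so that $\int_\I D\le C\ell^3$.

Times within $\ell^{-20}$ of the ends of $\I$ contribute at most $C\ell^{-8}$ to $\iint\abs{V}$. So do the times at which $D\ge\ell^{40}$. At the other times, Lemma \ref{slope} shows that there is no core within $\ell^{-21}$ of the boundary. In the layer of half this width, Lemma \ref{elliptic} then bounds $P$ and $h$ in $L^4$ by a fixed power of $\ell$, and shows that $\int\abs{\nab\rho}^2+W$ is negligible. Hence, for a large fixed $m$, the energy in $U_\Lambda\cap\{\dist(x,\bo)\le\ell^{-m}\}$ is at most $\ell^{-20}$, and this layer also contributes at most $C\ell^{-8}$. After multiplying $\xi$ by cutoffs we may therefore assume that it has compact support in the interior of $\Omega\times\I$. Its Lipschitz norm grows by a factor $\ell^C$.

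Consider the first component. By a time-independent change of gauge we may assume that $B_1=0$ at the left end of $\I$. Then $\iint B_1^2\le\abs{\I}^2\iint\D$. We have
\[
V_1=2(\dt v,i\partial_1v)+\dt\left((\rho^2-1)B_1\right).
\]
After an integration by parts, the last term contributes $O(\eta^c(1+\Lip\xi))$. To the first term we apply \eqref{JS} in the variables $(x_1,\beta t)$, for each $x_2$, and we integrate in $x_2$. This gives the stated bound. The second component and $\hat V$ are treated in the same way.
\end{proof}

\begin{prop}\label{cacc}
\begin{enumerate}
\item In Case I, $\E(\Omega,t)+\int_0^t\int_\Omega\D\le CL$ for $t\le t^*$, with $C$ independent of $A_0$.
\item In any frame, let $\Q_\sigma$ be the part of $U_\sigma\times[-\sigma^2,0]$ that follows the initial time. Let $\E^0$ be the initial energy in $U_2$ if $\Q_2$ reaches the initial time, and $0$ otherwise. Then
\[
\E(U_1,0)+\iint_{\Q_1}\D\le C_2\left(\iint_{\Q_2}e+\E^0+1\right),
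\]
with $C_2$ independent of $A_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For the first item, integrate \eqref{energy} and use Lemma \ref{work} with $r=1$ and with $\beta$ a large multiple of $k/\ell$. This gives
\[
\E(\Omega,t)+\hal\int_0^t\int_\Omega\D\le\E(\Omega,0)+1+\frac C{\lambda^2}\int_0^t\E(\Omega,t')\,dt'.
\]
Since $t/\lambda^2\le T/\lambda$ is bounded, Gronwall's inequality and (P1) conclude.

For the second, let $1\le\sigma<\sigma'\le2$, and multiply \eqref{energy} by the square of a cutoff between $\Q_\sigma$ and $\Q_{\sigma'}$. Use Lemma \ref{work} with $\beta$ a large multiple of $C_1C_*$. We get
\[
\E(U_\sigma,0)+\iint_{\Q_\sigma}\D\le\hal\iint_{\Q_{\sigma'}}\D+\frac C{(\sigma'-\sigma)^2}\left(\iint_{\Q_2}e+\E^0+1\right).
\]
The usual iteration over nested cylinders removes the first term on the right.
\end{proof}

In a frame, we call a sequence of times \emph{regular} if $\int_{U_\Lambda}\D=O(\ell)$ at those times, for every $\Lambda$. By Proposition \ref{cacc} and Chebyshev's inequality, any sequence of subsets of a bounded time interval, with measures bounded below, contains a regular sequence.

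\subsection{Evolution away from the cores}

Let $K(x,y,\tau)$ be the Neumann heat kernel of $\Omega$. For bounded $\tau$ it satisfies the standard estimates
\begin{equation}\label{gauss}
c\tau^{-1}\exp(-C\abs{x-y}^2/\tau)\le K(x,y,\tau)\le C\tau^{-1}\exp(-c\abs{x-y}^2/\tau),
\end{equation}
and these are unchanged by rescaling. The next lemma is used both at the scale $\ep$ and at the largest scales.

\begin{lem}\label{mono}
Work in a frame or in the original units. Let $\Gamma(x,t)=K(x,x_0,t_0-t)^{3/4}$, and let $\chi(x,t)\in[0,1]$ be a Lipschitz function that vanishes on the cores. Put
\[
Y=\abs{P}^2+\abs{\nab\rho}^2+h^2,\qquad S=\left(\abs{Z}^2+\abs{\nab Z}^2\right)\left((1-\rho^2)^2+\eta^2\abs{Z}^2\right).
\]
Then for $t<t_0$
\[
\frac d{dt}\int\chi^2\Gamma Y\le C\int\Gamma\left(\abs{\nab\chi}^2+\abs{\dt\chi}\right)Y+C\int\chi^2\Gamma(Y+S).
\]
\end{lem}

\begin{proof}
Away from the cores, $\dt P=\nab(q/\rho^2)-rG$ and $\dt h=\curl G$. By \eqref{mag} and \eqref{polar},
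\begin{align*}
(\dt-\Delta)P&=\nab g-r^2\left(\rho^2P+(\rho^2-1)Z\right),\\
(\dt-\Delta)\nab\rho&=\nab N,\\
(\dt-\Delta)h&=-r^2\rho^2h+r\nb\rho^2\cdot Q+r(\rho^2-1)\curl Z.
\end{align*}
Let $\Sigma=\abs{\nab P}^2+\abs{\nab^2\rho}^2+\abs{\nab h}^2+\eta^{-2}\abs{\nab\rho}^2$. Multiply the three equations by $P$, $\nab\rho$ and $h$. Using \eqref{coercive}, the bound $\eta\abs{\nab Z}\le1$ and the smallness of $c_0$, we obtain
\[
(\dt-\Delta)Y+\Sigma\le2\diverge(gP)+C(Y+S).
\]
On the boundary $h=0$, and the fields $P$ and $\nab\rho$ are tangential with zero curl. For such a field $X$ one has $\hal\partial_\nu\abs{X}^2=-X\cdot(X\cdot\nab)\nu$. Hence $\abs{\partial_\nu Y}\le CY$.

The weight satisfies $\partial_\nu\Gamma=0$ and $(\dt+\Delta)\Gamma=-\abs{\nab\Gamma}^2/(3\Gamma)$. We multiply by $\chi^2\Gamma$ and integrate by parts:
\begin{multline*}
\frac d{dt}\int\chi^2\Gamma Y+\int\chi^2\left(\Gamma\Sigma+\frac{\abs{\nab\Gamma}^2}{3\Gamma}Y\right)
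\le\int\Gamma Y\dt\chi^2+\int\nab\chi^2\cdot(Y\nab\Gamma-\Gamma\nab Y)\\
-2\int gP\cdot\nab(\chi^2\Gamma)+C\int_{\bo}\chi^2\Gamma Y+C\int\chi^2\Gamma(Y+S).
\end{multline*}
The boundary integral is bounded by the $W^{1,1}$ norm of $\chi^2\Gamma Y$. We have $\abs{\nab Y}\le2\sqrt{Y\Sigma}$ and $\abs{gP}\le Cc_0\sqrt{Y\Sigma}$. By Young's inequality, all terms containing $\Sigma$ or $\nab\Gamma$ are absorbed on the left.
\end{proof}

The first application is a clearing-out lemma. The constant $m_0\in(0,1]$ is that of Lemma \ref{cost}.

\begin{lem}\label{clear}
In any frame, let $(x,t)$ be bounded and at a time bounded away from the initial one. If $x\in\CC(t)$, then for small $\ep$ there is $t'\in[t-\eta,t]$ with $\E(U(x,\eta^{1/8}),t')\ge m_0\ell$.
\end{lem}

\begin{proof}
Choose $t'\in[t-\frac14\eta^{5/4},t]$ at which $\int_{U(x,1)}\D\le\eta^{-5/4}\ell^C$. If $U(x,\hal\eta^{1/8})$ contains a core at time $t'$, Lemma \ref{cost} gives the result. Suppose that it does not. Then Lemma \ref{elliptic} shows that on $U(x,\frac13\eta^{1/8})$, at time $t'$,
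\begin{equation}\label{clear1}
\norm{\abs{P}^2+h^2}_{L^4}\le\eta^{-5/4}\ell^C,\qquad\int\abs{\nab\rho}^2+W\le\eta^{3/4}\ell^C.
\end{equation}
Let $(\bar x,\bar t)$ be an earliest core in the cone $\{(y,t''):t'\le t''\le t,\ \abs{y-x}\le\eta^{-9/8}(t-t'')\}$. Let $w$ be the limit of the blow-ups at $(\bar x,\bar t)$ given by Lemma \ref{reg}, and put $\tilde t=\max\{t',\bar t-\eta^2\}$.

If $\tilde t=t'$, then by \eqref{clear1} $w$ is a constant of modulus one at the corresponding time, and hence afterwards. This is impossible because $\bar x$ is a core.

Otherwise, apply Lemma \ref{mono} on $[t',\tilde t]$ with $(x_0,t_0)=(\bar x,\bar t)$. At time $\bar t-\tau$, take $\chi$ equal to $1$ on $U(\bar x,\hal\eta^{-9/8}\tau)$ and supported in the ball of twice that radius. Since $\tau\ge\eta^2$, we have $\Gamma\le C\eta^{-3/2}\exp(-c\eta^{-1/4})$ wherever $\chi$ is not locally constant, so the cutoff errors tend to zero. Also $\norm{\Gamma}_{L^{4/3}}=1$, $\Gamma\le C\eta^{-3/2}$ and $S\le\ell^C$. With \eqref{clear1} we get $\eta^{3/2}\int\chi^2\Gamma Y\to0$ at time $\tilde t$. By \eqref{gauss}, $\int_{U(\bar x,\Lambda\eta)}Y\to0$ at that time, for each $\Lambda$. Thus $w(\cdot,-1)$ is a constant with $1-\abs{w}^2\le c_0$. By uniqueness $w$ remains constant in space, and $1-\abs{w}^2<c_0$ at time $0$. This is again a contradiction.
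\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limiting dynamics on short time scales}\label{sec_short}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Relaxation of the phase}

In a frame with $r\to0$, the domains converge to the plane or to a half-plane. We call the frame \emph{ancient} if $t_\ep/r^2\to\infty$.

\begin{lem}\label{caloric}
In a frame with $r\to0$, the fields $(j,h)/\sqrt\ell$ converge weakly in $L^2_{loc}$, locally uniformly in time, to a limit $(j_*,h_*)$. After reflection across the boundary, its components solve the heat equation in $\R^2$ and have polynomial growth.
\end{lem}

\begin{proof}
By \eqref{frame} and Proposition \ref{cacc}, $(j,h)/\sqrt\ell$ is locally bounded in $L^\infty_tL^2_x$, and $(q,G)/\sqrt\ell$ is locally bounded in $L^2_{t,x}$. Let $q_*$ be the weak limit of $q/\sqrt\ell$. We have $\dt j=\nab q-V-rG$ and $\dt h=\curl G$. By Lemma \ref{work}, the integral of $V$ against a fixed test field over a bounded interval is $O(1)$. This gives equicontinuity in time, and $\dt j_*=\nab q_*$. By \eqref{mag}, $h_*$ solves the heat equation with zero boundary values.

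By Lemma \ref{cost}, $\nab\rho$ is negligible in $L^1_{loc}$ except on a set of times of negligible measure. So \eqref{charge} gives $\diverge j_*=q_*$ and $j_*\cdot\nu=0$ weakly. Lemma \ref{quant} gives $\curl j_*=0$ at a dense set of times, hence at all times. Thus $j_*$ is the gradient of a solution of the Neumann heat equation. The growth bound comes from \eqref{frame}.
\end{proof}

\begin{prop}\label{rigid}
In an ancient frame with $r\ll R(x_\ep)$ we have $(j_*,h_*)=0$. Suppose in addition that, at regular times $t'_\ep\to t'<0$, the limit of $e/\ell$ has total mass less than $2\pi$. Then this limit is $0$ or $\pi\delta_a$ for some point $a$, and the following hold.
\begin{enumerate}
\item $\E(U_\Lambda,t)\le(\pi+o(1))\ell$ for each $\Lambda$, uniformly for $t\in[t'_\ep,0]$.
\item Suppose that $y_\ep\in\CC(t''_\ep)$ is bounded and $t''_\ep\to t''\in(t',0]$. Then the limit is $\pi\delta_a$, and $y_\ep\to a$. For each $t'''<t''$ we have $e/\ell\to\pi\delta_a$ uniformly on $[t'_\ep,t''']$, and $\int_{t'_\ep}^{t'''}\int_{U_\Lambda}\D=o(\ell)$.
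\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{smallframe}, $(j_*,h_*)$ is an ancient caloric function bounded in $L^2(\R^2)$, so it vanishes. By Lemma \ref{quant}, at regular times the limit of $e/\ell$ is a sum of atoms, each of mass $\pi$ or at least $2\pi$. This identifies the limit at $t'_\ep$.

By \eqref{smallframe} and Lemma \ref{work}, the interaction term is $o(\ell)$. So for Lipschitz $\phi$ with bounded support,
\begin{equation}\label{rigid1}
\int\phi^2e\,\Big|_{t'_\ep}^t+\int_{t'_\ep}^t\int\phi^2\D=-2\int_{t'_\ep}^t\int\phi\nab\phi\cdot p+o(\ell).
\end{equation}
If $\phi$ is a cutoff at scale $\Lambda$, the right side is at most $\hal\iint\phi^2\D+C\Lambda^{-2}\ell+o(\ell)$. Letting $\Lambda\to\infty$ shows that the total mass does not increase, which proves the first item.

It also shows that if the limit at a later regular time is not zero, then the dissipation up to that time is $o(\ell)$ on bounded sets. In that case the right side of \eqref{rigid1} is $o(\ell)$, and $e/\ell\to\pi\delta_a$ uniformly up to that time.

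Consequently $\iint e=o(\ell)$ on compact sets that avoid the atom at time $t'$. By \eqref{rigid1}, the energy in such sets is $o(\ell)$ uniformly in time. Lemma \ref{clear} then shows that the atom exists and that $y_\ep\to a$. For the same reason, the limit is not zero at regular times between $t'''$ and $t''$. This proves the second item.
\end{proof}

\subsection{Absence of nucleation}

Fix $\sigma_*>0$ so that $\abs{a_i(t)-a_m(t)}\ge3\sigma_*$ for $i\ne m$ and $t\le\min\{T,T_i,T_m\}$. In the original units let
\[
\I_m=[t_1+ms^2,t_1+(m+1)s^2]\cap[0,t^*],\qquad\K_m=\bigcup_{t\in\I_m}\CC(t),\qquad m\ge0.
\]
We will split $\K_m$ inductively into $n$ possibly empty \emph{clusters} $\K_{m,i}$. We stop at the end of the first interval in which two clusters come within $\sigma_*$ of each other, or else at $t^*$. The stopping time is called $t^{**}$.

\begin{prop}\label{clusters}
For small $\ep$ and up to time $t^{**}$, there are decompositions $\K_m=\bigcup_{i=1}^n\K_{m,i}$ with the following properties.
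\begin{enumerate}
\item Each $\K_{m,i}$ has diameter at most $s/2$, and $\E(U(x,s),t)\le\frac32\pi L$ for all $x$ and all $t\in\I_m$.
\item $\K_{0,i}\subset U(x_i^\ep,2/k)$. For $m\ge1$, every point of $\K_{m,i}$ lies within $s$ of a point of $\K_{m-1,i}$.
\item The total degree of $v(\cdot,t_1)$ around $\K_{0,i}$ is $d_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Frames of scale $s$ at times $t\ge t_1$ are ancient, and they have $\ell\sim L$ and $s\ll R$. So Proposition \ref{rigid} applies to them.

Consider $m=0$. By (P2), \eqref{crude} and \eqref{early}, for $t\le2t_1$ we have $\E(U(x_i^\ep,3/k),t)\le(\pi+\theta)L+o(1)$. Likewise $\E(U(x,1/(2k)),t)\le\theta L+o(1)$ when $\min_i\abs{x-x_i^\ep}\ge2/k$. At regular times in $[t_1-s^2,t_1-s^2/2]$, the total mass in any frame of scale $s$ is therefore less than $2\pi$. It is less than $\pi$ unless the center lies in some $U(x_i^\ep,2/k)$.

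Proposition \ref{rigid} now gives the energy bound on $\I_0$, and shows that $\K_0$ lies in these balls. It also shows that each point of $\K_0$ is within $o(s)$ of a concentration of energy $(\pi-o(1))L$ at the earlier regular time. Given two points of $\K_0$ in the same ball, we can choose a time that is regular for both. The ball $U(x_i^\ep,3/k)$ has room for only one such concentration, so the two points are at distance $o(s)$.

Now assume the first item for $m-1$. At a regular time in the first half of $\I_{m-1}$, all the atoms in a frame of scale $s$ come from one cluster, so their total mass is at most $3\pi/2$. Proposition \ref{rigid} gives the energy bound on $\I_m$. It also shows that every point of $\K_m$ is within $o(s)$ of the single atom, which is a limit of points of one $\K_{m-1,i}$. This defines $\K_{m,i}$ and proves the first two items.

For the last item put $\chi=\chi_0(k(\cdot-x_i^\ep))$. By \eqref{crude}, the dissipation on $\supp\chi\times[0,t_1]$ is at most $CL$. The continuity equation gives
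\[
\abs{\int\chi\mu\,\Big|_0^{t_1}}\le Ck\int_0^{t_1}\int_{\supp\chi}\abs{V}\le Ck\sqrt{t_1}\,L\to0.
\]
At time $t_1$, the integral $\int\chi\hat\mu$ is $2\pi$ times the degree, and $\int\chi(\mu-\hat\mu)=\int(1-\rho^2)\nb\chi\cdot P\to0$. We conclude by (P3).
\end{proof}

For $t\in\I_m$ write $\CC_i(t)=\CC(t)\cap\K_{m,i}$. The next remark uses the terminology introduced before Lemma \ref{quant}.

\begin{remark}\label{simple}\rm
In a frame with $r\ge1/k$, consider a time between $t_1$ and $t^{**}$ at which $\int_{U_\Lambda}\D\le\ell^3$. In frames of scale $s$ this integral becomes at most $(s/r)^2\ell^3\le C$, so the time is regular there. By Proposition \ref{clusters} and Lemma \ref{quant}, each nonempty cluster in a smaller ball consists of exactly one bubble, of degree $\pm1$. Hence all vortex points there are simple.
\end{remark}

\subsection{Absorption at the boundary}

Let $t_i^\ep$ be the first time in $[t_1,t^{**}]$ at which $\CC_i(t)$ meets $\bo$, and let $t_i^\ep=t^{**}$ if there is none. For $t_1\le t<t_i^\ep$ the degree around $\CC_i(t)$ is $d_i$, by homotopy invariance. In particular $\CC_i(t)$ is not empty. We must rule out that a vortex touches the boundary and comes back, perhaps with the opposite degree.

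\begin{prop}\label{absorb}
For small $\ep$, the set $\CC_i(t)$ is empty for $t_i^\ep+3s^2\le t\le t^{**}$.
\end{prop}

\begin{proof}
A cluster that is empty on one interval $\I_m$ stays empty. So if the claim fails, there is a core of $\CC_i$ at some time in $[t_i^\ep+s^2,t_i^\ep+3s^2]$. Use the frame of scale $s$ centered at this core, and let $\bar t\in[-3,-1]$ correspond to $t_i^\ep$. Put $D(t)=\int_{U_3}\D$. By Proposition \ref{rigid}, on $[\bar t-1,\bar t]$ the cores converge to $0$, $e/\ell\to\pi\delta_0$, and
\begin{equation}\label{abs1}
\int_{\bar t-1}^{\bar t}D=o(\ell).
\end{equation}

Fix $\alpha>0$ with $4\pi\alpha<m_0$, and let $\sigma$ range over the dyadic numbers in $[\eta^{\alpha/2},\eta^{\alpha/4}]$. There are at least $c\ell$ of them. Let $\phi_\sigma$ be a cutoff that equals $1$ on $U_1\cap\{\dist(x,\bo)\le\sigma\}$ and vanishes outside $U_2\cap\{\dist(x,\bo)\le2\sigma\}$. Put $m_\sigma(t)=\ell^{-1}\int\phi_\sigma e$.

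At a regular time in $[\bar t-1,\bar t-\hal]$, the first item of Lemma \ref{quant}, with arbitrarily small exponents, gives $m_\sigma=o(1)$. By Lemma \ref{clear}, $m_\sigma\ge m_0$ at some time in $[\bar t-\eta,\bar t]$. Let $\mathcal{S}_\sigma$ be the set of times in $[\bar t-1,\bar t]$ at which $m_0/3\le m_\sigma\le2m_0/3$. Since $\abs{Z}\le1$ in this frame, \eqref{energy} gives
\begin{equation}\label{abs2}
\frac{m_0\ell}3\le C\int_{\mathcal{S}_\sigma}\frac{\sqrt{\ell D}}\sigma\,dt.
\end{equation}

Suppose that $t\in\mathcal{S}_\sigma$ and $D(t)\le\eta^{-3\alpha/2}$, and let $y$ be a core. By Lemma \ref{quant}, all but $(\pi\alpha+o(1))\ell$ of the energy in $U_2$ lies in $U(y,\eta^\alpha)$. This forces $\sigma/2\le\dist(y,\bo)\le3\sigma$. So $t$ belongs to at most three of the sets $\mathcal{S}_\sigma$. Moreover, Lemma \ref{slope} gives $\sigma^2\ell D\ge c$, and so the integrand in \eqref{abs2} is at most $C\ell D$.

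If instead $D(t)>\eta^{-3\alpha/2}$, the integrand is at most $\eta^{\alpha/4}\sqrt\ell\,D$. Summing \eqref{abs2} over $\sigma$ therefore gives $c\ell^2\le C\ell\int D$, which contradicts \eqref{abs1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limiting dynamics on the time scale $\lambda$}\label{sec_long}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Dynamical law}

For $t_1\le t\le t_i^\ep$ define the position of the $i^{th}$ vortex by
\[
a_i^\ep(t)=\frac1{2\pi d_i}\int_{\CC_i(t)}x\,\hat\mu(x,t)\,dx.
\]
This path is continuous. Since $\int_{\CC_i}\hat\mu=2\pi d_i$ and $\int_{\CC_i}\abs{\hat\mu}\le CL$, it stays within $CLs$ of $\CC_i(t)$. In a frame with $r\ge1/k$, this distance is at most $C\ell^{-3}$.

For a constant vector $\mathbf{n}$, the continuity equation gives $2\pi d_i\,\mathbf{n}\cdot\dot a_i^\ep=\int_{\CC_i}\mathbf{n}^\bot\cdot\hat V$. In a frame with $r\ge1/k$ centered on the cluster, we apply Lemma \ref{work} to $\mathbf{n}^\bot$ times a cutoff that isolates this cluster. As long as the clusters move by less than a small constant, the displacement is at most $C(\beta\abs{t''-t'}+1/\beta)+o(1)$ for every fixed $\beta$. By continuity, and by iterating over short intervals, we obtain
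\begin{equation}\label{speed}
\abs{a_i^\ep(t'')-a_i^\ep(t')}\le C\abs{t''-t'}^{1/2}+o(1)\qquad\text{for bounded }t',t''.
\end{equation}

We call a vector $\mathbf{n}_0$ \emph{admissible} for a piece of the path in either of two situations. In the first, $\mathbf{n}_0=0$ and the piece stays a fixed distance from $\bo$. In the second, $\abs{\mathbf{n}_0}=1$ and $\mathbf{n}_0\cdot\nu\le-1/2$ at all boundary points within a fixed distance of the piece. Both distances are measured in the original units.

\begin{prop}\label{local}
Take a frame centered on $\CC_i(t')$, with $r=R(x_\ep)$. Let $t''\ge t'$, with both times between $t_1$ and $t_i^\ep$. In Case II assume that $t''-t'\le1$ in the frame. Put
\[
\Xi=a_i^\ep(t'')-a_i^\ep(t')+\frac{2d_i}\ell\int_{t'}^{t''}Z^\bot(a_i^\ep(t))\,dt.
\]
If $\mathbf{n}_0$ is admissible on $[t',t'']$, then $\mathbf{n}_0\cdot\Xi+\frac18\abs{\Xi}\le o(1)$.
\end{prop}

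\begin{proof}
Write $a=a_i^\ep$. Let $\tau=k$ in Case I and $\tau=\ell$ in Case II, and let $\sigma=\tau^{-1/2}$. The path stays in a bounded set. Let $D$ be the integral of $\D$ over a larger ball, taken to be all of $\Omega$ in Case I. Put $X=1+D$ in Case I and $X=\ell+D$ in Case II. In both cases
\begin{equation}\label{loc0}
\abs{Z}+\abs{\nab Z}\le C\tau,\qquad t''-t'\le C\ell/\tau,\qquad\int_{t'}^{t''}X\le C\ell.
\end{equation}

Step 1. By \eqref{speed}, removing an interval of length $\sigma$ from each end of $[t',t'']$ changes $\Xi$ by $o(1)$. Let $t$ be one of the remaining times. Apply Proposition \ref{rigid} in the frame of scale $\sigma r$ centered on $\CC_i(t+\sigma^2)$. This frame is ancient, and its mass is at most $\pi$ by Remark \ref{simple} and Lemma \ref{quant}. We deduce that
\begin{equation}\label{loc1}
\int\phi\,e(t)=\pi\ell\,\phi(a(t))+o(\sigma\ell)
\end{equation}
for functions $\phi$ with $\abs{\nab\phi}\le C$ that are supported within $C\sigma$ of $a(t)$.

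Divide the remaining times into consecutive intervals $\mathcal{J}_1,\dots,\mathcal{J}_{N'}$. Each one but the last ends when $a$ first reaches distance $\sigma$ from its position at the start of that interval. Let $\Xi_m$ be the analogue of $\Xi$ for $\mathcal{J}_m$. By \eqref{loc0},
\begin{equation}\label{loc2}
N'\sigma\le C+\sum_m\abs{\Xi_m}.
\end{equation}

Step 2. Fix $m$, let $x_0$ be the position at the start of $\mathcal{J}_m$, and let $\abs{\mathbf{n}-\mathbf{n}_0}\le1/4$. Let $\chi$ be a cutoff that equals $1$ on $U(x_0,3\sigma)$ and is supported in $U(x_0,4\sigma)$. Put $\phi=\chi\,\mathbf{n}\cdot(x-x_0)$.

If $U(x_0,4\sigma)$ meets the boundary, add $C\zeta\dist(x,\bo)$ to $\phi$. Here $\zeta$ is a cutoff that equals $1$ for $3\sigma\le\abs{x-x_0}\le4\sigma$ and is supported in $\mathcal{A}=\{2\sigma\le\abs{x-x_0}\le5\sigma\}$. Since $\mathbf{n}\cdot\nu\le0$, a large $C$ makes $\partial_\nu\phi\le0$ on $\bo$. In all cases $\abs{\phi}\le C\sigma$ and $\abs{\nab^2\phi}\le C\sigma^{-1}\mathbf{1}_{\mathcal{A}}$.

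By \eqref{energy} and \eqref{stress},
\[
\frac d{dt}\int\phi e=\int\nab^2\phi:\TT-\int\mu Z^\bot\cdot\nab\phi+\int_{\bo}e\,\partial_\nu\phi+\int\phi\,(V\cdot Z-\D)+O(\eta^c).
\]
The boundary term is nonpositive. If $D\le\ell^3$, then Remark \ref{simple} and Lemma \ref{annulus} show that the first two terms on the right sum to
\[
-2\pi d_i\,\mathbf{n}\cdot Z^\bot(a)+O\left(\sigma^{-1}+\sigma^{1/2}X\right).
\]
If $D>\ell^3$ the same is true, because these terms are $O(\ell^2)$. By Lemma \ref{work} with $\beta=\tau/\ell$, the fourth term integrates over $\mathcal{J}_m$ to at most $C\sigma\int_{\mathcal{J}_m}(\tau^2/\ell+D)+o(\sigma\ell)$. Using \eqref{loc1} at both ends, and maximizing over $\mathbf{n}$, we get
\[
\mathbf{n}_0\cdot\Xi_m+\frac14\abs{\Xi_m}\le o(\sigma)+\frac C\ell\int_{\mathcal{J}_m}\left(\frac1\sigma+\sigma^{1/2}X+\frac{\sigma\tau^2}\ell\right)dt.
\]

Step 3. Sum over $m$. By \eqref{loc0}, the integral terms contribute $O(\sigma^{1/2})$. By \eqref{loc2}, the terms $o(\sigma)$ contribute $o(1)(1+\sum\abs{\Xi_m})$. Hence $\mathbf{n}_0\cdot\sum\Xi_m+\frac18\sum\abs{\Xi_m}\le o(1)$.
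\end{proof}

\begin{prop}\label{macro}
We have $t^{**}=t^*$ for small $\ep$, and $t_i^\ep/\lambda=\min\{T_i,t^*/\lambda\}+o(1)$. Moreover $a_i^\ep(\lambda t)-a_i(t)\to0$ uniformly for $t_1\le\lambda t\le t_i^\ep$.
\end{prop}

\begin{proof}
Put $\bar a(t)=a_i^\ep(\lambda t)$ and $\bar\Xi=\bar a(t'')-\bar a(t')+2d_i\int_{t'}^{t''}Z_*^\bot(\bar a)$. We claim that
\begin{equation}\label{mac1}
\mathbf{n}_0\cdot\bar\Xi+\tfrac18\abs{\bar\Xi}\le o(1)\qquad\text{whenever $\mathbf{n}_0$ is admissible.}
\end{equation}
In Case I this is Proposition \ref{local}. In Case II, cut $[\lambda t',\lambda t'']$ into consecutive intervals of length $R^2$, with $R$ evaluated on the cluster at the start of each; the last may be shorter. Each interval gives an error $o(R)$ in the original units. The sum of these $R$ is bounded, because $R\le CR^2/\lambda$. Finally $\lambda Z_\ep/\log(R/\ep)\to Z_*$ uniformly. Indeed, $L/\log(R/\ep)$ is bounded, and it tends to $1$ wherever $\abs{Z_*}$ is bounded below. This proves \eqref{mac1}.

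We have $\bar a(t_1/\lambda)\to a_i^0$. Taking $\mathbf{n}_0=0$ and applying Gronwall's inequality, we get $\bar a-a_i\to0$ uniformly up to any time less than $T_i$. In particular the cluster does not touch the boundary before such a time.

Suppose that $T_i<T$, and let $\mathbf{n}_0$ be the inward normal at $a_i(T_i)$. In a small ball about this point, $\mathbf{n}_0$ is admissible and $2d_i\mathbf{n}_0\cdot Z_*^\bot\ge c>0$, by transversality. Take $t'=T_i-\omega$ with $\omega$ small, and put $z=\bar a(t'')-\bar a(t')$. Since the cluster lies in $\bar\Omega$, we have $\mathbf{n}_0\cdot z\ge-C\omega-C\abs{z}^2-o(1)$. While the path stays in the ball, \eqref{mac1} gives
\[
c(t''-t')+\tfrac18\abs{\bar\Xi}\le C\omega+C\abs{z}^2+o(1).
\]
Since $\abs{z}\le\abs{\bar\Xi}+C(t''-t')$, continuity gives $\abs{z}+t''-t'\le C\omega+o(1)$ up to time $t_i^\ep/\lambda$. We let $\omega\to0$.

This proves the last two assertions with $t^{**}$ in place of $t^*$. Together with Proposition \ref{absorb}, they show that the clusters remain $2\sigma_*$ apart. Hence $t^{**}=t^*$.
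\end{proof}

\subsection{The wake of a vortex}

In this subsection we are in Case II and use the original units. Put $R_i=R(a_i^\ep(t_1))$.

\begin{lem}\label{occupy}
We have $R(a_i^\ep(t))\asymp R_i$ on $[t_1,t_i^\ep]$. The time that $a_i^\ep$ spends in any ball of radius $\sigma\ge R_i$ is at most $C\sigma R_i$.
\end{lem}

\begin{proof}
By \eqref{speed}, in time $R^2$ the vortex moves by at most $CR$. So $Z_\ep(a_i^\ep)$ changes by at most $CkR\le C\kappa R^2/\lambda$. By the discrete Gronwall inequality, $\kappa$ and $R$ change by a bounded factor in time $T\lambda$.

If $R_i\asymp\sqrt\lambda$, the whole time interval has length at most $CR_i^2$, and we are done. Otherwise we may assume that $R_i\ll\sqrt\lambda$. Then $\kappa=\abs{Z_\ep}$ along the path, and $\abs{Z_\ep}/\log(R/\ep)\asymp1/R_i$.

By the first paragraph and Proposition \ref{macro}, we can split $[t_1,t_i^\ep]$ into a bounded number of intervals of two kinds. On those of the first kind, the path stays away from $\bo$, and $Z_\ep(a_i^\ep)$ varies by less than a tenth of its size. On the one of the second kind, the path stays near its transversal exit point. On either kind, we sum Proposition \ref{local} as in the proof of \eqref{mac1} and obtain
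\[
\abs{a_i^\ep(t'')-a_i^\ep(t')}\ge c\abs{t''-t'}/R_i-R_i.
\]
The bound on the time follows.
\end{proof}

\begin{prop}\label{wake}
In an ancient frame with $r\asymp R(x_\ep)$ we have $(j_*,h_*)=0$.
\end{prop}

\begin{proof}
We may take $r=R:=R(x_\ep)$. Since $R^2\ll t_\ep\le T\lambda$, \eqref{Rprop} and \eqref{boot} bound $(j_*,h_*)$ in $L^2$ on unit balls, uniformly in space and time. So it is a bounded ancient caloric function, hence a constant. We show that the constant is zero.

Fix $\Lambda$. Apply Lemma \ref{mono} on $[t_1,t_\ep]$, in the original units, with $x_0=x_\ep$, $t_0=t_\ep+\Lambda^2R^2$ and
\[
\chi=\prod_{i=1}^n\chi_i,\qquad\chi_i(x,t)=\min\left\{1,\ \inf_{t'}\inf_{y\in\CC_i(t')}\left(\frac{\abs{x-y}}{R_i}+\frac{\abs{t-t'}}{R_i^2}\right)\right\}.
\]
Write $\tau=t_0-t\in[R^2,C\lambda]$. We claim that the initial term, the source term and the cutoff terms are each at most $C\ell R^{-3/2}$, with $C$ independent of $\Lambda$.

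By \eqref{early} and \eqref{gauss}, the initial term is at most $C\tau^{-3/4}\log(\sqrt\tau/\ep)\le C\ell R^{-3/2}$.

Every ball of radius $\lambda$ has energy at most $CL$. So the average of $S$ over such a ball is at most $C\delta^2k^2\le C\lambda^{-2}$. Hence $\iint\Gamma S\le C\lambda^{5/4}\lambda^{-2}\le CR^{-3/2}$.

For the cutoff terms, keep $a_i^\ep$ constant after $t_i^\ep$. By \eqref{speed} and Proposition \ref{absorb}, the set $\{\chi_i(\cdot,t)<1\}$ lies in a ball $O_i(t)$ of radius $CR_i$ about $a_i^\ep(t)$, and it is empty for $t>t_i^\ep+2R_i^2$. The energy in $O_i(t)$ is at most $C\ell_i$, where $\ell_i=\log(R_i/\ep)$. So $\chi_i$ contributes at most
\begin{equation}\label{wake1}
\frac{C\ell_i}{R_i^2}\int_{t_1}^{\min\{t_\ep,\,t_i^\ep+2R_i^2\}}\tau^{-3/4}\exp\left(-c\dist(x_\ep,O_i(t))^2/\tau\right)dt.
\end{equation}
The part of this integral with $\tau\le R_i^2$ is at most $CR_i^{1/2}$. For dyadic $\sigma\ge R_i$, Lemma \ref{occupy} bounds the part with $\tau\asymp\sigma^2$ by $C\sigma^{-3/2}\sigma R_i$. These bounds also sum to $CR_i^{1/2}$.

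Let $\sigma_i$ be the distance from $x_\ep$ to the whole path. If we use only half of the exponent in the last estimate, we find that \eqref{wake1} is at most $C\ell_iR_i^{-3/2}\exp(-c\sigma_i^2/\lambda)$. By \eqref{Rprop} this is at most $C\ell R^{-3/2}$, which proves the claim.

Gronwall's inequality and the lower bound in \eqref{gauss} now give
\[
\int_{U(x_\ep,\Lambda R)}\chi^2\left(\abs{j}^2+h^2\right)(t_\ep)\le C\Lambda^{3/2}\ell.
\]
In the frame, $\chi=1$ on $U_\Lambda$ outside a ball of radius $C$. By lower semicontinuity, $(\Lambda^2-C)(\abs{j_*}^2+h_*^2)\le C\Lambda^{3/2}$. We let $\Lambda\to\infty$.
\end{proof}

\subsection{Control of the energy and conclusion}\label{sec_close}

\begin{proof}[Proof of Theorem \ref{thm_energy}]
By \eqref{Rprop} and a covering argument, it suffices to show that $t^*=T\lambda$ for a suitable $A_0$. In Case I this follows from the first item of Proposition \ref{cacc}.

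In Case II, suppose that $t^*<T\lambda$. Then equality holds in \eqref{boot} at time $t^*$, for some $x_\ep$ and $r$. In the frame $(x_\ep,t^*,r)$ we have $\E(U_1,0)=A_0\ell$.

If the frame is ancient, then $(j_*,h_*)=0$ by Proposition \ref{rigid} or Proposition \ref{wake}. If $t^*/r^2$ is bounded, then $(j_*,h_*)$ is the heat extension of its initial value, which by (P1) satisfies $\hal\int\abs{j_*}^2+h_*^2\le M$. So in all cases this last inequality holds at all times.

By Remark \ref{simple} and Lemma \ref{quant}, at regular times the limit of $e/\ell$ has mass at most $M+\pi$. Hence $\iint_{\Q_2}e\le(4M+4\pi+o(1))\ell$. Proposition \ref{cacc} and (P1) give $A_0\le C_2(5M+4\pi)$. Since $C_2$ does not depend on $A_0$, this is false for large $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We now know that $t^{**}=t^*=T\lambda$. By Propositions \ref{clusters}, \ref{absorb} and \ref{macro}, a compact set as in the first item, with times at most $T$, contains no core for small $\ep$. Since $c_0$ is arbitrarily small and $T$ is arbitrarily close to $T_*$, the first item follows. The second holds because $u$ and $v$ have the same degrees.

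These propositions also show that $\hat\mu(\lambda t)\to2\pi\sum_{i:\,T_i>t}d_i\delta_{a_i(t)}$ as distributions. We have $\mu-\hat\mu=\curl((1-\vartheta(\rho)^2)j)$. With $E=\E(\Omega,\lambda t)$,
\[
\int_\Omega\abs{(1-\vartheta(\rho)^2)j}\le C\norm{1-\rho^2}_{L^2}\sqrt E\le C\delta^2\sqrt E+C\ep E.
\]
Theorem \ref{thm_energy} gives $E\le C(L+k^2/L)$, so the right side tends to zero when $k\le\ep^{-1/2}$. This proves the third item.

Finally, let $\Psi_t$ be the flow of $-2Z_*^\bot$ on $\R^2$. A collision requires $a_m^0=\Psi_{(d_i-d_m)t}(a_i^0)$ for some $t$, which confines $a_m^0$ to a curve determined by $a_i^0$. A tangency requires $a_i^0$ to be a critical value of the map $(y,t)\mapsto\Psi_{-d_it}(y)$ on $\bo\times\R$. By the theorems of Fubini and Sard, both conditions define null sets.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
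\section{Regularity at the scale $\ep$}\label{app_reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lem}\label{reg}
Let $x_\ep\in\bar\Omega$ and $2\ep^2\le t_\ep\le t^*$, and rescale about $(x_\ep,t_\ep)$ with unit of length $\ep$. Along a subsequence and in suitable local gauges, the potentials tend to zero and $v$ converges smoothly, on bounded sets and for $t\in[-1,0]$. The limit $w$ satisfies $\abs{w}\le1$ and $\dt w=\Delta w+(1-\abs{w}^2)w$, either in the plane or in a half-plane with the Neumann condition.
\end{lem}

\begin{proof}
Here $r=\ep$, $\eta=1$, and $Z\to0$ smoothly. By \eqref{boot} and \eqref{crude}, the energy and the dissipation on bounded cylinders are $O(L)$. Since $\ep^2L\to0$, we have $\curl B\to0$ and $\ep^2j\to0$ in $L^\infty_tL^2_x$, and $\dt B\to0$ in $L^2_{t,x}$, locally.

Let $O$ be a uniformly smooth, simply connected subdomain containing $U_\Lambda$. Put $B'=B+\nab\xi$ and $v'=ve^{i\xi}$, where $\xi$ solves the heat equation $\dt\xi=\diverge B'$, with $B'\cdot\nu=0$ on $\partial O$ and $\diverge B'=0$ at $t=-2$. Then $\norm{B'(-2)}_{L^2}\le C\norm{\curl B(-2)}_{L^2}$, and
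\[
\frac d{dt}\hal\int_O\abs{B'}^2+\int_O\abs{\diverge B'}^2=\int_OB'\cdot\dt B.
\]
So $B'\to0$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. In this gauge
\begin{align*}
(\dt-\Delta)B'&=\ep^2\left(j+(\rho^2-1)Z\right),\\
(\dt-\Delta)v'&=2i(Z-B')\cdot\nab v'+\left(1-\rho^2-\abs{Z-B'}^2\right)v',
\end{align*}
with $B'\cdot\nu=\curl B'=\partial_\nu v'=0$ on $\bo$. Local parabolic estimates bound $B'$ in $W^{2,1}_2$, hence in every $L^m$ with $m<\infty$. Since $\abs{v'}\le1$, they then bound $v'$ in every $W^{2,1}_m$. Further bootstrapping bounds all derivatives, and we pass to the limit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Static analysis of time slices}\label{app_static}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in a frame, along a sequence of times that are at least $2\ep^2$ in the original units. We put $D=\int_{U_\Lambda}\D$. All conclusions concern a fixed smaller ball. By \eqref{mag},
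\begin{equation}\label{hH1}
\norm{h}_{H^1}^2\le C(\ell+D).
\end{equation}

\begin{lem}\label{elliptic}
Let $\phi$ be a Lipschitz function with values in $[0,1]$ that is supported in $U_\Lambda$ and vanishes on the cores. Then
\begin{equation}\label{ell1}
\norm{\phi P}_{H^1}^2+\int\phi^2\left(\abs{\Delta\rho}^2+\eta^{-2}\abs{\nab\rho}^2\right)\le C\left(\ell+D+\int\abs{\nab\phi}^2e\right).
\end{equation}
If $\abs{\nab\phi}\le C/\sigma$ with $\sigma\le1$, then $\int\phi^4(\abs{\nab\rho}^2+W)\le\eta^2\ell^C(\sigma^{-2}+D)$.
\end{lem}

\begin{proof}
Write $E$ for the bracket on the right of \eqref{ell1}. Multiply the first equation of \eqref{polar} by $\diverge(\phi^2\nab\rho)$, and use \eqref{coercive}. This gives
\[
\int\phi^2\left(\abs{\Delta\rho}^2+\eta^{-2}\abs{\nab\rho}^2\right)\le CE+Cc_0^2\int\phi^2\abs{\nab P}^2.
\]
The field $\phi P$ is tangential, so its $H^1$ norm is controlled by its divergence, its curl and its $L^2$ norm. By the other two equations of \eqref{polar},
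\[
\norm{\phi P}_{H^1}^2\le CE+Cc_0^2\eta^{-2}\int\phi^2\abs{\nab\rho}^2.
\]
For small $c_0$ these two bounds imply \eqref{ell1}. Next, \eqref{polar} gives $W\le C\eta^2(\D+\abs{\Delta\rho}^2+\abs{P}^4+\abs{Z}^4)$. The last assertion follows from $\norm{\phi P}_{L^4}^4\le C\norm{\phi P}_{L^2}^2\norm{\phi P}_{H^1}^2$.
\end{proof}

Let $\TT^0$ be $\TT$ without the term in $h^2$. Its trace is $-2W$, its operator norm is at most $e$, and $\TT^0\nu=-e\nu$ on $\bo$. By \eqref{stress} and \eqref{hH1},
\begin{equation}\label{divT}
\norm{\diverge\TT^0}_{L^1}\le C\sqrt{\ell D}+C\ell^2.
\end{equation}

Consider a small ball $U(y,\sigma)$ that is either contained in $\Omega$ or centered on $\bo$. In the first case test $\diverge\TT^0$ with $x-y$. In the second use a field tangent to $\bo$ that vanishes at $y$ and has derivative $\mathrm{Id}+O(\abs{x-y})$. This gives the Pohozaev inequality
\begin{equation}\label{poho}
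\int_{U(y,\sigma)}2W\le(1+C\sigma)\,\sigma\int_{\Omega\cap\{\abs{x-y}=\sigma\}}e+C\sigma\left(\sqrt{\ell D}+\ell^2\right).
\end{equation}

Now let $y$ be arbitrary, and let $\sigma_1\ll\sigma_2$ with $\sigma_2(\sqrt{\ell D}+\ell^2)\to0$. We integrate \eqref{poho} against $d\sigma/\sigma$. For radii up to $\dist(y,\bo)$ we use circles about $y$. For radii above $2\max\{\dist(y,\bo),\sigma_1\}$ we use circles about the nearest boundary point. The result is
\begin{equation}\label{poho2}
\E(U(y,2\sigma_2))\ge(1-o(1))\left(\int_{U(y,\sigma_1)}2W-o(1)\right)\log\frac{\sigma_2}{\sigma_1}.
\end{equation}

\begin{lem}\label{cost}
Suppose that $D\le\eta^{-3/2}$. There is $m_0\in(0,1]$, depending only on $c_0$, such that every core $y$ satisfies
\[
\int_{U(y,\eta)}W\ge m_0,\qquad\E(U(y,2\eta^{4/5}))\ge m_0\ell.
\]
Moreover $\int W\le C$, and $\norm{\nab\rho}_{L^{4/3}}$ is negligible.
\end{lem}

\begin{proof}
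Since $\eta^2D\to0$, the limits in Lemma \ref{reg} solve $-\Delta w=(1-\abs{w}^2)w$ at time $0$. Such a solution is constant on any ball where $\abs{w}=1$. The first bound follows by compactness. The second follows from \eqref{poho2}, after decreasing $m_0$.

By \eqref{frame}, the cores are therefore covered by boundedly many balls of radius $4\eta^{4/5}$. Outside the doubled balls, $\int\abs{\nab\rho}^2+W$ is negligible by Lemma \ref{elliptic}. Inside them, $\int W\le C$ by \eqref{poho2} with $\sigma_2=\eta^{7/9}$, and $\norm{\nab\rho}_{L^{4/3}}$ is negligible by H\"older's inequality.
\end{proof}

The next lemma is a local version, for our system, of a lower bound of Serfaty \cite{serf}.

\begin{lem}\label{slope}
Let $\eta^{1/4}\le\sigma\le\ell^{-3}$. If there is a core within $\sigma$ of $\bo$, then $\sigma^2\ell D\ge c$.
\end{lem}

\begin{proof}
Suppose that $\sigma^2\ell D\to0$. Then Lemma \ref{cost} applies, and $\sigma\norm{\diverge\TT^0}_{L^1}\to0$ by \eqref{divT}. Use a complex coordinate $z$ centered at the boundary point nearest to the core, with inward normal $i$. Let $\zeta$ be a cutoff that equals $1$ near $0$, supported in a small fixed ball where $i\cdot\nu\le-1/2$. Testing $\diverge\TT^0$ with the field $\zeta i$ gives $\sigma\int_{\bo}\zeta e\to0$.

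Next fix $m\ge1$ and test with $\zeta X$, where $X=m^2\sigma^2/(z+im\sigma)$. On $\Omega\cap\supp\zeta$ we have $\abs{z+im\sigma}\ge c(\abs{z}+m\sigma)$, so $\abs{X}\le Cm\sigma$. Hence the terms involving $\diverge\TT^0$, $\nab\zeta$ and the boundary all tend to zero. Since $X$ is holomorphic, $\TT^0:\nab X=-2W\,\mathrm{Re}\,X'$. Therefore
\[
\int\zeta W\,\mathrm{Re}\left(1-\frac{iz}{m\sigma}\right)^{-2}\to0.
\]
The images of $\zeta W\,dx$ under $z\mapsto z/\sigma$ converge vaguely to a finite measure $\omega$ on the closed upper half-plane. It is not zero, because of the core. The integrand vanishes at infinity, so $\int\mathrm{Re}(1-iz/m)^{-2}\,d\omega=0$ for every $m$. Letting $m\to\infty$ gives $\omega=0$, a contradiction.
\end{proof}

Suppose now that $D\le\eta^{-2\alpha}$ for some $\alpha<1/4$. A \emph{bubble} is a sequence of points at which the limit $w(\cdot,0)$ of Lemma \ref{reg} is not a constant of modulus one. Two bubbles at distance $O(\eta)$ are identified. By Lemmas \ref{cost} and \ref{slope}, with $c_0$ as small as needed, such a limit is defined on the whole plane and has finite potential energy.

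We use the theorem of Brezis, Merle and Rivi\`ere \cite{bmr}. If $-\Delta w=(1-\abs{w}^2)w$ in $\R^2$ and $\int(1-\abs{w}^2)^2<\infty$, then $\abs{w}\to1$ at infinity, and
\[
\int_{\R^2}(1-\abs{w}^2)^2=2\pi d^2,
\]
where $d$ is the degree at infinity. Thus each bubble has degree $d\ne0$, contains a zero, and contributes $\pi d^2$ to $\int2W$. Along a subsequence there is a finite maximal family of bubbles. Their limits are the \emph{vortex points}; these are also the limits of cores. A vortex point is \emph{simple} if exactly one bubble converges to it and this bubble has degree $\pm1$.

We also use the Hodge decomposition
\[
X=\nb\Delta_D^{-1}\curl X+\nab\Delta_N^{-1}\diverge X+\Pi X
\]
of a tangential field. Here $\Pi$ is the orthogonal projection onto the finite-dimensional space of harmonic tangential fields. The Dirichlet and Neumann Green functions satisfy $\abs{\nab_x\mathcal{G}}\le C/\abs{x-y}$. The Dirichlet one also satisfies
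\begin{equation}\label{green}
\abs{\nab_x\nab_y\mathcal{G}}\le\frac C{\abs{x-y}^2},\qquad\abs{\nab_x\mathcal{G}}\le\frac1{2\pi\abs{x-y}}+\frac C{\dist(y,\bo)}.
\end{equation}
These standard bounds are invariant under rescaling.

On bounded sets, the kernel $1/\abs{x-y}$ maps $L^2$ to $L^8$ and $L^{4/3}$ to $L^2$. So for a fixed cutoff $\zeta$, \eqref{charge} and Lemma \ref{cost} give
\begin{equation}\label{hodge}
\zeta j=\nb\Delta_D^{-1}(\zeta\mu)+j^{reg}+j^{err},
\end{equation}
where $j^{err}$ is negligible in $L^2(U_\Lambda)$ and
\begin{equation}\label{hodge2}
\norm{j^{reg}}_{L^8(U_\Lambda)}\le C\left(\norm{\zeta q}_{L^2}+\norm{\zeta h}_{L^2}+\norm{\abs{\nab\zeta}j}_{L^2}+\norm{\Pi(\zeta j)}_{L^2}\right)\le C\sqrt{\ell+D}.
\end{equation}

\begin{lem}\label{quant}
\begin{enumerate}
\item Let $D\le\eta^{-2\alpha}$ and $0<\alpha<\alpha'\le1/4$. Then every core $y$ satisfies $\dist(y,\bo)>\eta^{\alpha'}$ and $\E(U(y,\eta^{\alpha'}))\ge(\pi(1-\alpha')-o(1))\ell$.
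\item Let $r\to0$ and $D\le C\ell$, and let $(j_*,h_*)$ be the weak limit of $(j,h)/\sqrt\ell$. Then $\curl j_*=0$, and as measures
\[
\frac e\ell\to\hal\left(\abs{j_*}^2+h_*^2\right)dx+\sum_xm_x\delta_x.
\]
The sum is over the vortex points. We have $m_x=\pi$ if $x$ is simple, and $m_x\ge2\pi$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from Lemma \ref{slope} and from \eqref{poho2}, with $\sigma_1$ a large multiple of $\eta$.

For the second, $h/\sqrt\ell$ converges strongly by \eqref{hH1}. Away from the vortex points, Lemma \ref{elliptic} shows that $P/\sqrt\ell$ converges strongly and that $\abs{\nab\rho}^2+W$ is negligible. This gives the form of the limit. Since $\curl P=-rh$, the field $j_*\in L^2$ is curl-free outside a finite set, and hence everywhere.

If $x$ is not simple, then it is the limit of a bubble with $d^2\ge4$, or of two bubbles $y$ and $y'$. In the first case \eqref{poho2} gives $m_x\ge4\pi$. In the second, integrate \eqref{poho} about both $y$ and $y'$ for radii below $\abs{y-y'}/2$, and about $y$ for radii above $2\abs{y-y'}$. Use only radii up to $\eta^{\alpha'}$. Letting $\alpha'\to0$ gives $m_x\ge2\pi$.

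Let $x$ be simple, with bubble $y$. The first item gives $m_x\ge\pi$, and Lemma \ref{slope} gives $\dist(y,\bo)\ge\ell^{-3}$. Let $\zeta$ equal $1$ near $x$ and vanish near the other vortex points. Fix a small $\omega\in(0,c_0)$. For a large fixed $m$, we have $\eta\abs{\nab_Bv}+1-\rho^2<\omega$ on $\supp\zeta\setminus U(y,m\eta)$. Let $\chi$ be a cutoff that equals $1$ on $U(y,m\eta)$ and is supported in $U(y,2m\eta)$. The energy in the latter ball is $O(1)$. So \eqref{ell1}, with $\phi=\zeta(1-\chi)$, gives $\int\zeta^2\abs{\nab\rho}^2=O(1)$. Since also $\int W\le C$, only $j$ remains to be estimated.

We write
\[
\zeta\mu=-\nb\chi\cdot P+\curl\left(\zeta(j-(1-\chi)P)\right)+\mu',\qquad\norm{\mu'}_{L^2}\le C\sqrt\ell,
\]
and insert this in \eqref{hodge}. The first term is $O(\eta^{-2})$, is supported in $U(y,2m\eta)$, and has integral $\pm2\pi+o(1)$. By \eqref{green}, it produces a field whose squared $L^2$ norm on $U(y,1)$ is at most $(2\pi+o(1))\ell$. The second term produces a field of $L^2$ norm at most $C\omega\sqrt\ell+O(1)$, because $\nb\Delta_D^{-1}\curl$ is an orthogonal projection. The third produces a field that is $O(\sqrt\ell)$ in $L^8$, like $j^{reg}$, and such fields do not contribute to the atom. Since $\abs{\nab_Bv}^2=\abs{\nab\rho}^2+\abs{j}^2/\rho^2$, letting $\omega\to0$ gives $m_x\le\pi$.
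\end{proof}

\begin{lem}\label{annulus}
Suppose that $D\le\ell^3$ and that all vortex points are simple, with bubbles $y_m$ of degrees $d_m$. Then
\begin{equation}\label{ann1}
\abs{\int\phi\mu-2\pi\sum_md_m\phi(y_m)}\le\eta^c\norm{\phi}_{C^{0,1/4}}
\end{equation}
for $\phi$ supported in the smaller ball. Moreover, for $\ell^{-1}\le\sigma\ll1$,
\begin{equation}\label{ann2}
\E(\{\sigma/2\le\abs{x-y_m}\le7\sigma\})\le C+C\sigma^{3/2}X,
\end{equation}
where $X=\ell+D$. If $r=1$ and the hypotheses hold on all of $\Omega$, we may take $X=1+D$.
\end{lem}

\begin{proof}
By Lemma \ref{slope}, $\dist(y_m,\bo)\ge\ell^{-3}$. Let $\chi_m$ be a cutoff that equals $1$ on $U(y_m,\eta^{1/4})$ and is supported in the doubled ball. Outside the balls $U(y_m,\eta^{1/4})$, Lemma \ref{elliptic} gives $\norm{\nab\rho}_{L^2}\le\eta^{3/4}\ell^C$ and $\norm{P}_{L^4}\le\eta^{-1/4}\ell^C$. So $\mu=\nb\rho^2\cdot P+r(1-\rho^2)h$ is negligible in $L^{4/3}$ there. We also have $\int\abs{\chi_m\mu}\le C\ell$ and
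\[
\int\chi_m\mu=2\pi d_m+\int(1-\rho^2)\nb\chi_m\cdot P=2\pi d_m+O(\eta^c).
\]
This proves \eqref{ann1}.

By \eqref{green}, it also shows that $\abs{\nb\Delta_D^{-1}(\chi_m\mu)}\le C/\sigma$ at distance at least $\sigma/2$ from $y_m$. Take $\zeta$ equal to $1$ near the relevant vortex points and $0$ near the others. On the annulus $\abs{\nab\rho}^2+W$ is negligible. By \eqref{hodge} and H\"older's inequality, the energy there is at most
\[
C+C\sigma^{3/2}\left(\norm{j^{reg}}_{L^8}^2+\norm{h}_{L^8}^2\right).
\]
Now \eqref{hodge2} and \eqref{hH1} give \eqref{ann2} with $X=\ell+D$.

If $r=1$ we take $\zeta\equiv1$. It then suffices to show that $\norm{\Pi j}_{L^2}+\norm{h}_{L^8}\le C(1+\sqrt D)$. The bound for $\Pi j$ follows from \eqref{mag}, because $\Pi\nb h=0$. For $h$, let $\psi\in L^{8/7}$ and solve $-\Delta\xi+\xi=\psi$ with $\xi=0$ on $\bo$. Then $\norm{\xi}_{H^1}+\norm{\xi}_{C^{0,1/4}}\le C\norm{\psi}_{L^{8/7}}$. By \eqref{mag},
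\[
\int\psi h=\int\left(G+(1-\rho^2)Z\right)\cdot\nb\xi+\int\xi\mu.
\]
We conclude by \eqref{ann1} and duality.
\end{proof}

\end{document}
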